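# Finite-dimensional Nichols algebras of triangular type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a finite-dimensional Yetter–Drinfeld module over an arbitrary pointed Hopf algebra with abelian coradical, in characteristic zero. By a theorem of Ufer, every right triangular braiding arises in this way. We show that the Nichols algebra of $V$ is finite-dimensional exactly when it is a flat deformation of the Nichols algebra of an admissible marked Dynkin diagram. These diagrams can be read off from Heckenberger's list. The Hilbert series is then an explicit product, and $V$ has no other finite-dimensional pre-Nichols algebra. We also give large families of examples that cannot be realized over any finite-dimensional Hopf algebra.

## 1. Introduction

Triangular braidings were introduced by Ufer [U1] as a setting for Kharchenko's PBW theorem. In [U2] he proved that the right triangular braidings are those of Yetter–Drinfeld modules over pointed Hopf algebras $H$ whose group $G(H)$ is abelian and acts diagonalizably. The basic problem for this class is to determine its finite-dimensional Nichols algebras.

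For diagonal braidings this was done by Heckenberger [H2]. Angiono [An] then proved that a finite-dimensional pre-Nichols algebra over a finite abelian group is a Nichols algebra. This is the abelian case of the Andruskiewitsch–Schneider conjecture; for other groups see the recent preprint [P]. Andruskiewitsch and Angiono [AA] extended both results to finite-dimensional $H$, working with the dual basic Hopf algebra. Modules over $U_q(\mathfrak g)$ are studied in [U3], and braided vector spaces of dimension two in [AJ]. The method of [AA] rests on the classification of the finite-dimensional $H$. A general triangular braiding needs an infinite-dimensional $H$, and these are not classified.

We solve the problem with no finiteness condition on $H$ and no condition on the action of the abelian group $G(H)$. To a Dynkin diagram with some marked vertices we attach a *standard* braided vector space $M$. Every $V$ as above degenerates to such an $M$. A priori this gives only a lower bound for $\mathcal B(V)$. Our main result (Theorem 6.1) says that either the bound is attained or $\mathcal B(V)$ is infinite-dimensional. When $\mathcal B(V)$ is finite-dimensional, the diagram is in Heckenberger's list and

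$$\sum_m\dim\mathcal B^m(V)\,t^m=\prod_{\beta}\frac{1-t^{h_\beta d(\beta)}}{1-t^{d(\beta)}} .$$

Here $\beta$ runs over the positive roots that involve a marked vertex, $d(\beta)$ is the sum of the marked coordinates of $\beta$, and $h_\beta$ is its height in the PBW basis. Moreover, $\mathcal B(V)$ is then the only finite-dimensional pre-Nichols algebra of $V$. This gives a generation theorem for finite extensions of arbitrary pointed Hopf algebras with abelian coradical (Corollary 6.3).

Standard braided vector spaces go back to Rosso [Ro] and are used in [U3, AHS, AA]. The link between generation in degree one and degenerations is due to Meir [Me]. In Section 5 we adapt the reflections of pre-Nichols algebras of Heckenberger and Schneider [HS2], and we use Angiono's theorem in rank two.

The classification is up to flat deformation, and we do not list isomorphism classes of braidings. Example 7.2 shows that in dimension $n$ these depend on roughly $n^4/64$ parameters or more.

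Section 2 deals with degenerations and Section 3 with marked diagrams. In Section 4 we degenerate a triangular braiding to a standard one. Section 5 treats pre-Nichols algebras of diagonal type that are finite over their Nichols algebra. Section 6 contains the main theorem and Section 7 the examples.

The field $k$ is algebraically closed of characteristic zero. We write $H_X$ for the Hilbert series of a graded space $X$, and $\tau$ for the flip.

## 2. Pre-Nichols algebras and degenerations

In this section $(V,c)$ is any finite-dimensional braided vector space. The tensor algebra $T(V)$ is a braided Hopf algebra in which $V$ is primitive.

**Definition 2.1.** A subspace $I\subset V^{\otimes m}$ is *categorical* if the braiding maps $I\otimes V$ into $V\otimes I$ and $V\otimes I$ into $I\otimes V$. A *pre-Nichols algebra* of $V$ is a quotient $T(V)/I$, where $I=\bigoplus_{m\ge2}I_m$ is an ideal and a coideal and each $I_m$ is categorical.

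The largest such $I$ is given by the kernels of the quantum symmetrizers $\mathfrak S_m(c)\in\operatorname{End}(V^{\otimes m})$. Its quotient is the Nichols algebra $\mathcal B(V)$.

Let $\mathcal Y\subset GL(V\otimes V)$ be the variety of braidings on $V$.

**Definition 2.2.** A *degeneration* of $c$ is a braiding in the closure of the $GL(V)$-orbit of $c$ in $\mathcal Y$. We say that $(V,c)$ is *of triangular type* if some degeneration of $c$ is the braiding of a Yetter–Drinfeld module over a pointed Hopf algebra with abelian coradical.

Degeneration is reflexive and transitive. In particular, right triangular braidings are of triangular type by [U2]. If $V$ has a finite $\mathbb Z$-filtration and $c$ preserves the induced filtration of $V\otimes V$, then $\operatorname{gr}c$ is a degeneration of $c$. To see this, split the filtration and conjugate by the corresponding one-parameter subgroup.

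**Lemma 2.3.** *Let $h\in\mathbb Z[t]$.*

1. *The braidings that have a pre-Nichols algebra with Hilbert series $h$ form a closed $GL(V)$-stable subset of $\mathcal Y$.*
2. *If $c$ lies in this subset and preserves a $\mathbb Z^\theta$-grading of $V$, then the pre-Nichols algebra can be chosen $\mathbb Z^\theta$-graded.*

*Proof.* We must have $I_m=V^{\otimes m}$ for $m>\deg h$. The remaining $I_m$ form a point of a product $X$ of Grassmannians. Each condition in Definition 2.1 says that a morphism of vector bundles on $\mathcal Y\times X$ vanishes. For the coideal condition this is the map
$$I_{a+b}\to (V^{\otimes a}/I_a)\otimes(V^{\otimes b}/I_b).$$
So the conditions define a closed subset of $\mathcal Y\times X$. Since $X$ is projective, its image in $\mathcal Y$ is closed. In (2), the torus of the grading acts on the projective fibre over $c$, and has a fixed point by Borel's theorem. $\square$

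**Lemma 2.4.** *Let $c_0$ be a degeneration of $c$. Assume that $\mathcal B(V,c_0)$ is finite-dimensional and has defining relations in degrees $\le D$. If $\operatorname{rk}\mathfrak S_m(c)\le\operatorname{rk}\mathfrak S_m(c_0)$ for $2\le m\le D$, then $\mathcal B(V,c)$ is finite-dimensional.*

*Proof.* Ranks cannot increase under degeneration, so the inequalities are equalities. Hence for $m\le D$ the kernels of $\mathfrak S_m$ form vector bundles on a neighbourhood of $c_0$ in the orbit closure. At $c_0$ the ideal they generate contains $V^{\otimes N}$ for some $N$. This is an open condition, so it holds at a point of the orbit of $c$. $\square$

## 3. Marked diagrams and their braidings

We first recall what we need about diagonal braidings. Let $\Gamma=\mathbb Z^\theta$, with basis $\alpha_1,\dots,\alpha_\theta$ and a bicharacter $\chi$. Put
$$q_\beta=\chi(\beta,\beta),\qquad \tilde q_{ij}=\chi(\alpha_i,\alpha_j)\chi(\alpha_j,\alpha_i).$$
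A $\Gamma$-graded space is a Yetter–Drinfeld module over $\Gamma$ if $\gamma$ acts in degree $\beta$ by $\chi(\gamma,\beta)$. Let $U=\bigoplus_i kx_i$ with $\deg x_i=\alpha_i$. Its *diagram* has vertices $i$ labelled $q_{\alpha_i}$, and an edge labelled $\tilde q_{ij}$ between $i\ne j$ whenever $\tilde q_{ij}\ne1$.

Let $x,y$ be primitive elements of degrees $\alpha,\beta$ in a Hopf algebra in this category. Put $q=q_\alpha$, $\tilde q=\chi(\alpha,\beta)\chi(\beta,\alpha)$ and $y_m=(\operatorname{ad}x)^my$. Then

$$\Delta(y_m)=y_m\otimes1+\sum_{r=0}^m\binom mr_q\prod_{s=m-r}^{m-1}(1-q^s\tilde q)\;x^r\otimes y_{m-r}.\tag{1}$$

In $\mathcal B(U)$, for $x=x_i$ and $y=x_j$ with $i\ne j$, we have $y_m\ne0$ if and only if $\prod_{s=0}^{m-1}(s+1)_q(1-q^s\tilde q)\ne0$. Let $m_{ij}\le\infty$ be the supremum of these $m$.

We use the following known results.

**(D1)** [Kh, H1] There are a multiset $\Delta_+\subset\mathbb N^\theta$ of *positive roots* and *heights* $2\le h_\beta\le\infty$ with
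$$H_{\mathcal B(U)}=\prod_{\beta\in\Delta_+}\ \sum_{0\le s<h_\beta}t^{s\beta}.$$
The roots of a subdiagram are the roots supported on it. The diagram is called *arithmetic* if $\Delta_+$ is finite. In that case $h_\beta$ is the order of $q_\beta$ if $q_\beta$ is a root of unity different from $1$, and $h_\beta=\infty$ otherwise. The arithmetic diagrams are listed in [H2].

**(D2)** [HS1] Fix $i$ with $m_{ij}<\infty$ for all $j\neq i$, and put $N=\bigoplus_{j\ne i}\operatorname{ad}\mathcal B(kx_i)(x_j)$. Then $\mathcal B(U)\cong\mathcal B(N)\#\mathcal B(kx_i)$. There is a braided monoidal isomorphism $\Omega$ from the rational Yetter–Drinfeld modules over $\mathcal B(kx_i)\#k\Gamma$ to those over $\mathcal B(kx_i^*)\#k\Gamma$. Here rational means that $x_i$, respectively $x_i^*$, acts locally nilpotently. The functor $\Omega$ does not change the underlying Yetter–Drinfeld module over $\Gamma$, and
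$$\Omega(\mathcal B(N))\#\mathcal B(kx_i^*)\cong\mathcal B(U').$$
The *reflection* $U'$ belongs to the same $\chi$ and the new basis $-\alpha_i$, $\alpha_j+m_{ij}\alpha_i$ $(j\ne i)$ of $\Gamma$. Reflections preserve the partition of the vertices into connected components.

**(D3)** [H1, HS2] The diagram is arithmetic if and only if all iterated reflections are defined and their bases lie in a finite subset of $\Gamma$. In that case the set $\pm\Delta_+$ is the same for all of them and is the union of their bases. One of these bases is $\{-\alpha_1,\dots,-\alpha_\theta\}$.

**(D4)** [HS1, Proposition 8.6], [AHS, Proposition 3.5] Let $J$ be a set of vertices and $W=\bigoplus_{i\notin J}kx_i$. For $j\in J$, the space $L_j=\operatorname{ad}\mathcal B(W)(x_j)$ is a simple Yetter–Drinfeld module over $\mathcal B(W)\#k\Gamma$. With $M=\bigoplus_{j\in J}L_j$ we have
$$\mathcal B(U)\cong\mathcal B(M)\#\mathcal B(W).$$
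The same holds over any abelian group that realizes $U$, and the braiding of $M$ does not depend on the group.

Deleting a connected component that does not meet $J$ does not change $M$. This explains the following definition.

**Definition 3.1.** A *marked diagram* is a diagram with a set $J$ of vertices that meets every connected component. We call $M$ its *standard* braided vector space. For $\beta=\sum b_i\alpha_i$ put $d(\beta)=\sum_{j\in J}b_j$. The marked diagram is *admissible* if it is arithmetic and $q_\beta$ is a root of unity different from $1$ for every $\beta\in\Delta_+$ with $d(\beta)>0$.

Fix a marked diagram. For $i\notin J$ and a comodule over $\mathcal B(W)$, define the operator $\partial_i$ by letting $x_i\otimes\partial_iv$ be the part of the coaction on $v$ whose first factor has degree $\alpha_i$.

**Lemma 3.2.** *For every $i\notin J$, both $x_i$ and $\partial_i$ act nontrivially on $M$.*

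*Proof.* Take a shortest path $i_0,i_1,\dots,i_r=i$ with $i_0\in J$. Put $v_0=x_{i_0}$ and $v_s=(\operatorname{ad}x_{i_s})v_{s-1}\in M$. The letter $x_{i_s}$ does not occur in $v_{s-1}$, and among the earlier vertices only $i_{s-1}$ is adjacent to $i_s$. Hence
$$\partial_{i_s}v_s=(1-\tilde q_{i_si_{s-1}})v_{s-1}.$$
By induction all $v_s$ are nonzero, and the case $s=r$ gives both claims. $\square$

**Lemma 3.3.** *Every $\Gamma$-graded categorical subspace $I\subset M^{\otimes m}$ is a Yetter–Drinfeld submodule over $\mathcal B(W)\#k\Gamma$.*

*Proof.* Let $y\in I$ and $v\in M$ be homogeneous, and let $i\notin J$. The part of $c(v\otimes y)$ whose second factor has degree $\deg v-\alpha_i$ is a nonzero multiple of $x_i\cdot y\otimes\partial_iv$. The part of $c(y\otimes v)$ whose first factor has degree $\deg v+\alpha_i$ is a nonzero multiple of $x_i\cdot v\otimes\partial_iy$. By Lemma 3.2, suitable choices of $v$ give $x_i\cdot y\in I$ and $\partial_iy\in I$. Both $\mathcal B(W)$ and its graded dual are generated in degree one, so $I$ is a submodule and a subcomodule. $\square$

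**Proposition 3.4.** *The algebra $\mathcal B(M)$ is finite-dimensional if and only if the marked diagram is admissible. In that case $q_\beta\ne1$ for all $\beta\in\Delta_+$, and*

$$H_{\mathcal B(M)}(t)=\prod_{\beta\in\Delta_+,\ d(\beta)>0}\frac{1-t^{h_\beta d(\beta)}}{1-t^{d(\beta)}}.\tag{2}$$

*Proof.* By (D1) and (D4), the $\Gamma$-graded Hilbert series of $\mathcal B(M)$ is the product of the factors in (D1) with $d(\beta)>0$. So admissibility implies (2). Conversely, let $\mathcal B(M)$ be finite-dimensional. Then there are finitely many such factors, and their heights are finite. It remains to show that the diagram of $W$ is arithmetic.

Let $\Sigma\subset\Gamma$ be the finite set of differences of degrees occurring in $M$. By Lemma 3.2, $\alpha_i\in\Sigma$ for all $i\notin J$.

Fix $i\notin J$. We claim that $m_{ij}<\infty$ for all $j\ne i$. For $j\in J$ this holds because $\dim M<\infty$. For $j\notin J$ put $y_s=(\operatorname{ad}x_i)^sx_j\in\mathcal B(W)$. This element is right coinvariant for the projection onto $\mathcal B(kx_i)$. The Yetter–Drinfeld condition and (1) therefore give, for $v\in M$ and $s\geq1$,
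$$\partial_i(y_s\cdot v)=(s)_q(1-q^{s-1}\tilde q_{ij})\,y_{s-1}\cdot v+\lambda_s\,y_s\cdot\partial_iv,$$
where $q=q_{\alpha_i}$ and $\lambda_s\in k^\times$. Thus if $y_s\ne0$ annihilates $M$, so does $y_{s-1}$, and eventually $x_j$. This contradicts Lemma 3.2. Hence $\alpha_j+s\alpha_i\in\Sigma$ whenever $y_s\ne0$, which proves the claim.

We can therefore reflect at $i$, and we obtain a marked diagram with the same $J$ and the same function $d$. By (D2), the series $H_{\mathcal B(U)}$ and $H_{\mathcal B(W)}$ both change by replacing the factor $H_{\mathcal B(kx_i)}$ with $H_{\mathcal B(kx_i^*)}$. So the $\Gamma$-graded Hilbert series of $\mathcal B(M)$ is unchanged, and so is $\Sigma$. By induction all iterated reflections of $W$ are defined and have their bases in $\Sigma$. By (D3), $W$ is arithmetic.

Finally, suppose that $q_\beta=1$ for a root of an admissible diagram. By (D3), $\beta$ is a vertex $i$ of an iterated reflection. All $m_{ij}$ are finite there and $\operatorname{char}k=0$, so this vertex is isolated. Then $i$ is isolated in the original diagram and $\beta=\alpha_i$. An isolated vertex is marked, which contradicts admissibility. $\square$

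## 4. Degenerating a triangular braiding

In this section we remove the unknown Hopf algebra $H$ from the problem. The idea is to choose a degeneration that carries as many gradings as possible.

**Proposition 4.1.** *Every braided vector space of triangular type degenerates to a standard one.*

*Proof.* A *graded realization* of a braided vector space $V$ will mean the following data:

- a $\mathbb Z^m$-graded Hopf algebra $H=R\#kG$, with $G$ abelian and with $kG$ as its component of degree $0$, such that some linear form is positive on all other degrees that occur;
- a structure of $\mathbb Z^m$-graded Yetter–Drinfeld module over $H$ on $V=\bigoplus_\mu V_\mu$ that induces the braiding.

Its *rank* is the dimension of the $\mathbb Q$-span of the degrees occurring in $V$. The rank is at most $\dim V$.

Let $V$ be a Yetter–Drinfeld module over a pointed Hopf algebra $H$ with abelian coradical. Let $(H_a)$ be the coradical filtration, and put $V_{(i)}=\delta^{-1}(H_i\otimes V)$. Coassociativity and the formula $\delta(hv)=h_{(1)}v_{(-1)}S(h_{(3)})\otimes h_{(2)}v_{(0)}$ give

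$$\delta(V_{(i)})\subset\sum_aH_a\otimes V_{(i-a)},\qquad H_aV_{(i)}\subset V_{(i+a)}.\tag{3}$$

So $\operatorname{gr}V$ has a graded realization over $\operatorname{gr}H$. Among all graded realizations of all degenerations of the given braiding, choose one of maximal rank. We denote it again by $V$ and $H=R\#kG$.

As in the reduced FRT construction of [U2], we make $R$ smaller. First replace it by the subalgebra generated by the matrix coefficients of the $R$-comodule $V$. Then divide by the sum of all graded Hopf ideals of $R$, taken in the Yetter–Drinfeld category of $G$, that annihilate $V$. Now:

- **(R1)** $R$ is generated by the coefficients of $V$. In particular its homogeneous components are finite-dimensional.
- **(R2)** No nonzero homogeneous primitive element of $R$ annihilates $V$.

We use maximality as follows. Suppose that $H$ and $V$ have $\mathbb Z$-filtrations by graded subspaces, finite on each homogeneous component, respected by all structure maps, and with $kG$ in filtration degree $0$. Then $\operatorname{gr}V$ has a $\mathbb Z^{m+1}$-graded realization, and its rank cannot be larger. Hence there is a rational linear form such that each $V_\mu$ is concentrated in a single filtration degree, namely the value of this form at $\mu$. We apply this to three filtrations.

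*Step 1: $G$ acts diagonalizably.* An element $g\in G$ acts on $V$, and on $H$ by conjugation, preserving all structure maps. Let $\nu$ be the logarithm of its unipotent part. The monodromy filtration of a nilpotent operator is functorial and compatible with tensor products [De, §1.6]. So the monodromy filtrations of $\nu$ are of the kind just described. Each $V_\mu$ thus has a single weight, which means that $\nu=0$ on $V$. Hence $G$ acts diagonalizably on $V$, and on $R$ by (R1).

*Step 2: no nonzero primitive element lies in $(R^+)^2$.* Let $\varphi$ be the linear form given by the filtrations (3). A nonzero coefficient of degree $\beta\ne0$ lies in $H_{\varphi(\beta)}$ but not in $H_0$, so $\varphi(\beta)\ge1$. By (R1), $\varphi\ge n$ on the degrees of $(R^+)^n$. A nonzero primitive element of degree $\beta$ lies in $H_1$ and acts nontrivially on $V$, so $\varphi(\beta)\le1$. Thus all primitive elements have $\varphi$-degree $1$, and the claim follows.

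*Step 3: $R$ is generated by primitive elements.* Let $\mathfrak a=R^+\#kG$. It is a Hopf ideal, so the Yetter–Drinfeld condition gives
$$\delta(\mathfrak a^iV)\subset\sum_a\mathfrak a^a\otimes\mathfrak a^{i-a}V.$$
Hence there is a linear form $\psi$ with $\mathfrak a^iV=\bigoplus_{\psi(\mu)\ge i}V_\mu$. By (R2), $\psi\ge1$ on the degrees of primitive elements.

Let $r\in R^+$ be homogeneous and not primitive. Its last nonzero iterated reduced coproduct lies in $\mathcal P(R)^{\otimes n}$ for some $n\ge2$, where $\mathcal P(R)$ is the space of primitive elements. So $\psi(\deg r)\ge2$. On the other hand, a coefficient of degree $\beta$ with $\psi(\beta)\geq 2$ lies in $\mathfrak a^{2}$. Therefore every homogeneous coefficient in $R^+\setminus(R^+)^2$ is primitive. By (R1) these coefficients generate $R$.

By the three steps, $R=\mathcal B(W)$, where $W=\mathcal P(R)$ is finite-dimensional and of diagonal type. Its usual grading is given by $\varphi$.

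Grade $V$ by $\varphi$. Using a composition series, degenerate it to a direct sum of simple graded Yetter–Drinfeld modules. The lowest component of a summand $L$ is a Yetter–Drinfeld module over $G$, so it contains a one-dimensional one, $kx_j$. Then $L$ is a quotient of the induced Yetter–Drinfeld module $H\otimes_{kG}kx_j$. This induced module is generated by its one-dimensional lowest component, so it has a unique maximal graded Yetter–Drinfeld submodule. The simple module $L_j$ of (D4) is also a graded quotient of it. Hence $L\cong L_j$.

Thus the direct sum is the module $M$ for $U=W\oplus\bigoplus_jkx_j$, with the $x_j$ marked. Finally, delete the components without a marked vertex. $\square$

## 5. When is a pre-Nichols algebra of diagonal type a Nichols algebra?

The algebra $\mathcal B(W)$ of an admissible diagram may be infinite-dimensional. We therefore need a relative version of Angiono's theorem.

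Let $P$ be a $\Gamma$-graded pre-Nichols algebra of $U$, with projection $\pi:P\to\mathcal B(U)$. Put
$$E(P)=\{p\in P:(\mathrm{id}\otimes\pi)\Delta(p)=p\otimes1\}.$$
This subalgebra is stable under $\operatorname{ad}P$ and contains all primitive elements of $\ker\pi$. By the freeness theorem for pointed Hopf algebras [Ma], $H_P=H_{E(P)}H_{\mathcal B(U)}$.

**Theorem 5.1.** *Assume that $U$ is arithmetic and that $q_\beta\ne1$ for all $\beta\in\Delta_+$. If $\dim E(P)<\infty$, then $P=\mathcal B(U)$.*

*Proof.* Let $z$ be a nonzero primitive element of degree $\beta$. By the quantum binomial formula, the powers of $z$ are all nonzero unless $q_\beta$ is a root of unity different from $1$. So $q_\beta$ is such a root of unity whenever $z\in E(P)$.

*Step 1: the subalgebra $k[x_i]$ of $P$ is $\mathcal B(kx_i)$.* This is clear if $h=h_{\alpha_i}$ is infinite. Otherwise $x_i^h$ is a primitive element of $\ker\pi$ with $q_{h\alpha_i}=1$, so it vanishes.

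*Step 2: for $j\ne i$ and $a=m_{ij}+1$, the element $z=(\operatorname{ad}x_i)^ax_j$ vanishes in $P$.* For $s<a$, the component of $P$ of degree $s\alpha_i+\alpha_j$ is spanned by the elements $((\operatorname{ad}x_i)^rx_j)\,x_i^{s-r}$ with $s-r<h_{\alpha_i}$. Their images in $\mathcal B(U)$ are linearly independent. With Step 1, this shows that $\pi$ is injective in all degrees below $\deg z$. Since $\pi(z)=0$, the element $z$ is primitive and lies in $E(P)$.

Suppose that $z\ne0$, and put $q=q_{\alpha_i}$ and $p=q_{\alpha_j}$. If $(a)_q=0$, then $x_i^a=0$ by Step 1, and so $z=0$. The definition of $m_{ij}$ therefore gives $\tilde q_{ij}=q^{1-a}$. For $\beta=\deg z$ we obtain
$$q_\beta=q^ap,\qquad \chi(\alpha_i,\beta)\chi(\beta,\alpha_i)=q^{a+1}.$$

Assume first that $q$ is not a root of unity. By (1), the coproduct of $(\operatorname{ad}x_i)^mz$ has the nonzero component $\prod_{s=0}^{m-1}(1-q^{s+a+1})\,x_i^m\otimes z$. So $E(P)$ contains nonzero elements of infinitely many degrees, a contradiction.

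Hence $q$ is a root of unity. Since $q_\beta$ is one, so are $p$ and $\tilde q_{ij}$. By (D1) and the hypothesis, all roots supported on $\{i,j\}$ have finite height, and $\mathcal B(kx_i\oplus kx_j)$ is finite-dimensional. Restricting $H_P=H_{E(P)}H_{\mathcal B(U)}$ to $\mathbb N\alpha_i+\mathbb N\alpha_j$ shows that the subalgebra $P_{ij}$ generated by $x_i,x_j$ is finite-dimensional.

After twisting by a $2$-cocycle on $\mathbb Z\alpha_i+\mathbb Z\alpha_j$, we may assume that $\chi(\alpha_i,\alpha_j)=1$. Then all braiding coefficients of $P_{ij}$ are roots of unity, so it is a finite-dimensional pre-Nichols algebra over a finite abelian group. By [An, Theorem 4.13] it is a Nichols algebra. Thus $z=0$, a contradiction.

*Step 3: reflecting $P$.* Fix $i$. By Step 1 we can write $P=K\#\mathcal B(kx_i)$. The algebra $K$ is generated by the elements $(\operatorname{ad}x_i)^sx_j$ with $j\ne i$. Grade $K$ by the number of letters different from $x_i$. By Step 2, its component of degree one is the module $N$ of (D2). So $K$ is rational, and the surjection $K\to\mathcal B(N)$ is bijective in degrees $0$ and $1$.

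Consider the surjection of $\Gamma$-graded braided Hopf algebras
$$P':=\Omega(K)\#\mathcal B(kx_i^*)\longrightarrow\Omega(\mathcal B(N))\#\mathcal B(kx_i^*)\cong\mathcal B(U').$$
It is again bijective in degrees $0$ and $1$ of the grading just defined, and $P'$ is generated by these two components. Hence $P'$ is generated by the unique homogeneous lifts of the generators of $U'$, and these lifts are primitive. So $P'$ is a pre-Nichols algebra of $U'$.

Put $f=H_{E(P)}\in\mathbb Z[\Gamma]$. Then $H_K=fH_{\mathcal B(N)}$. Since $\Omega$ preserves $\Gamma$-gradings, $H_{P'}=fH_{\mathcal B(U')}$. Thus $H_{E(P')}=f$, and $P'$ again satisfies the hypotheses of the theorem.

By induction, $f$ is supported in the cone spanned by the basis of every iterated reflection of $U$. By (D3) it is supported in $\mathbb N^\theta\cap(-\mathbb N^\theta)=\{0\}$. So $f=1$ and $P=\mathcal B(U)$. $\square$

The condition $q_\beta\neq1$ is needed. Take the Lie superalgebra with basis an even element $x$, an odd element $y$ and the central element $[x,y]$, with $[y,y]=0$. Its enveloping algebra is a pre-Nichols algebra of $kx\oplus ky$ with $\dim E(P)=2$.

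## 6. The classification

We now combine the previous sections.

**Theorem 6.1.** *Let $(V,c)$ be of triangular type. Let $M$ be any standard degeneration of $V$; one exists by Proposition 4.1. The following are equivalent:*

1. *$\mathcal B(V)$ is finite-dimensional.*
2. *The marked diagram of $M$ is admissible, and the Hilbert series of $\mathcal B(V)$ is the product (2).*
3. *The marked diagram of $M$ is admissible, and $\operatorname{rk}\mathfrak S_m(c)$ is at most the coefficient of $t^m$ in (2) for $2\le m\le D$. Here $D$ is any bound for the degrees of a set of defining relations of $\mathcal B(M)$.*

*Moreover, every finite-dimensional pre-Nichols algebra of $V$ equals $\mathcal B(V)$.*

*Proof.* The second condition implies the third. The third implies the first by Proposition 3.4 and Lemma 2.4.

Let $S$ be a finite-dimensional pre-Nichols algebra of $V$. By Lemma 2.3, there is a $\Gamma$-graded pre-Nichols algebra $S_0$ of $M$ with $H_{S_0}(t)=H_S(t)$. Its quotient $\mathcal B(M)$ is finite-dimensional. By Proposition 3.4, the diagram is admissible and $q_\beta\ne1$ for all roots.

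By Lemma 3.3, $S_0$ is a Hopf algebra in the category of Yetter–Drinfeld modules over $\mathcal B(W)\#k\Gamma$. So we can form the $\Gamma$-graded braided Hopf algebra $P=S_0\#\mathcal B(W)$. It is generated by $x_1,\dots,x_\theta$, because $S_0$ is generated by $M=\sum_{j\in J}\operatorname{ad}\mathcal B(W)(x_j)$. These generators are primitive for reasons of degree. Thus $P$ is a pre-Nichols algebra of $U$.

Cancelling $H_{\mathcal B(W)}$ from $H_P=H_{E(P)}H_{\mathcal B(U)}$ gives
$$H_{S_0}=H_{E(P)}H_{\mathcal B(M)}.$$
Hence $E(P)$ is finite-dimensional. Theorem 5.1 gives $E(P)=k$, and therefore $H_S(t)=H_{\mathcal B(M)}(t)$.

Taking $S=\mathcal B(V)$ shows that the first condition implies the second. For general $S$, the same conclusion applies both to $S$ and to its quotient $\mathcal B(V)$, so they are equal. $\square$

Standard braided vector spaces are themselves of triangular type. So the Hilbert series of finite-dimensional Nichols algebras of triangular type are exactly the products (2). The statements on Hilbert series and pre-Nichols algebras also hold for left triangular $c$. Indeed, $\tau c\tau$ is right triangular [U2], and reversing the tensor factors matches the pre-Nichols algebras of $c$ and $\tau c\tau$.

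**Corollary 6.2.** *Let $Y\subset\mathcal Y$ be an irreducible subvariety on which some $\mathfrak S_N$ vanishes. At every point of $Y$ of triangular type, the Nichols algebra has the same Hilbert series as at a general point.*

*Proof.* By Lemma 2.3, every point of $Y$ has a pre-Nichols algebra with the general Hilbert series. Now apply Theorem 6.1. $\square$

**Corollary 6.3.** *Let $H$ be any pointed Hopf algebra with abelian coradical.*

1. *Every finite-dimensional connected Hopf algebra $S$ in ${}^H_H\mathcal{YD}$ is generated by its primitive elements.*
2. *Let $A\supset H$ be a Hopf algebra with the same coradical that is finitely generated as a left $H$-module. Then $A$ is generated as an algebra by $H\wedge H=\Delta^{-1}(H\otimes A+A\otimes H)$.*

*Proof.* (1) Pass to $\operatorname{gr}S$ for the coradical filtration. Its dual is a finite-dimensional pre-Nichols algebra of $\mathcal P(S)^*\in{}^H_H\mathcal{YD}$, hence a Nichols algebra. So $\operatorname{gr}S$ is generated in degree one, and the claim follows.

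(2) The spaces $A^{(n)}=\wedge^{n+1}H$ form an exhaustive Hopf algebra filtration, and $\operatorname{gr}A=S\#H$ with $S$ connected graded; compare [AC]. The layers of the filtration are free $H$-modules of rank $\dim S_n$. Since $A$ is finitely generated over $H$, the algebra $S$ is finite-dimensional.

Let $a\in A^{(n)}$ represent a primitive element of $S_n$ with $n\ge2$. Then $\Delta(a)\in H\otimes A+A\otimes A^{(n-2)}$, so $a\in A^{(n-1)}$. Hence $\mathcal P(S)=S_1$. By (1), $S$ is generated by $S_1$, and so $A$ is generated by $A^{(1)}$. $\square$

## 7. Examples

If $\mathcal B(U)$ is finite-dimensional, every marking of its diagram is admissible. We first show that there are other admissible diagrams, and then that a standard braiding can have many flat deformations.

**Example 7.1.** Let $q$ not be a root of unity. The distinguished diagram of $\mathfrak{sl}(m|n)$ with parameter $q$ is admissible when its odd vertex is marked. The product (2) is $(1+t)^{mn}$.

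Next let $qr$ have finite order $N\ge2$. Consider the chain with vertex labels $q,-1,r$ and edge labels $q^{-1},r^{-1}$, which is of type $D(2,1;\alpha)$, and mark the middle vertex. There are four roots with $d(\beta)=1$, all with $q_\beta=-1$. There is one root with $d(\beta)=2$, and it has $q_\beta=(qr)^{-1}$. So a braiding that degenerates to this four-dimensional standard braiding has a Nichols algebra of dimension $16N$ or of infinite dimension.

**Example 7.2.** Let $V=A\oplus B$ have dimension $n$, and let $r:\Lambda^2A\to\Lambda^2B$ be any linear map. Extend it to an endomorphism of $V\otimes V$ that vanishes on $S^2A$, $A\otimes B$, $B\otimes A$ and $B\otimes B$. Then $\tau r=r\tau=-r$, and a product $r_{ij}r_{kl}$ vanishes whenever the two pairs share an index. Hence $1+r$ satisfies the quantum Yang–Baxter equation, and
$$c=-\tau(1+r)=-\tau+r$$
is a braiding. It is left and right triangular for any basis in which a basis of $A$ precedes a basis of $B$.

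Rescaling $B$ degenerates $c$ to $-\tau$, whose Nichols algebra is the exterior algebra. The operator $1+c$ vanishes on $S^2V$. By Theorem 6.1(3) with $D=2$,
$$H_{\mathcal B(V)}(t)=(1+t)^n .$$
For $\dim A=\dim B=n/2$, these braidings depend on at least $\binom{n/2}2^2-n^2$ parameters up to isomorphism.

If $r\ne0$, then $V$ is not a Yetter–Drinfeld module with this braiding over any finite-dimensional Hopf algebra. To see this, note that the double braiding of $V^{\otimes m}$ with $V^{\otimes m}$ is $\exp(2\rho)$, where $\rho=\sum_{i\le m<j}r_{ij}$ is nilpotent and
$$\rho^m=m!\sum_{\sigma\in S_m}\prod_{i=1}^m r_{i,\,m+\sigma(i)}.$$
View $r$ as a linear map $\operatorname{Hom}(A,B)^*\to\operatorname{Hom}(A,B)$. Then $\rho^m$ is a nonzero multiple of its $m$-th symmetric power, so $\rho^m\ne0$. The double braidings thus have arbitrarily large Jordan blocks. Over a finite-dimensional Hopf algebra they would all be given by one element of the tensor square of its Drinfeld double, and would satisfy a common polynomial equation.

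**Remark 7.3.** We do not know whether the last assertion of Theorem 6.1 holds for every finite-dimensional braided vector space in characteristic zero. By Lemma 2.3 it would suffice to prove it for braidings whose $GL(V)$-orbit is closed.
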